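\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\pr}{prod}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{d}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{alphcor}[alphtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The separation profile of a product with $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

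\begin{document}

\begin{abstract}
We disprove a conjecture of Benjamini, Schramm and Tim\'ar on the separation profile of $\Gamma\times\Z$. Moreover, this profile is not determined by that of $\Gamma$: some bounded-degree graph has the same profile as $\Z^2$, while its product with $\Z$ has a strictly larger profile than $\Z^3$. We also show that the conjectured formula is correct up to a factor of $\log^2 n$ for every infinite, connected, bounded-degree graph.
\end{abstract}

\maketitle

\section{Introduction}

Lipton and Tarjan proved in 1979 that a planar graph on $n$ vertices can be cut in half by removing $O(\sqrt n)$ vertices \cite{LT79}. Benjamini, Schramm and Tim\'ar turned estimates of this kind into an invariant of infinite graphs \cite{BST12}. For a finite graph $S$, let $\cut(S)$ be the least number of vertices whose removal leaves only components with at most $|S|/2$ vertices. The \emph{separation profile} of a graph $\Gamma$ is
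$$
\sep_\Gamma(n)=\max\{\cut(S): S\subset\Gamma,\ |S|\le n\}.
$$
Among bounded-degree graphs it is monotone under coarse embeddings, and more generally under regular maps. It has since become a standard tool for ruling out such maps, as have its generalisations, the Poincar\'e profiles \cite{HMT20,HMT22}.

This paper concerns the behaviour of the profile under the simplest direct product, $\Gamma\times\Z$. Let $S\subset\Gamma$ be finite, and consider the product of $S$ with an interval of length about $n/|S|$. One can halve this product by removing a copy of $S$, or by removing a cut of $S$ at every height. Benjamini, Schramm and Tim\'ar showed that one cannot in general do better \cite[Thms.~3.1,~3.2]{BST12}. That is, $\sep_{\Gamma\times\Z}\gtrsim\pr_\Gamma$, where
$$
\pr_\Gamma(n)=\max\Big\{\min\Big(|S|,\ \frac{n\cut(S)}{|S|}\Big): S\subset\Gamma,\ 1\le|S|\le n\Big\}.
$$
They conjectured that subgraphs of this form are always the worst case.

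\begin{conjecture}[{\cite[Conj.~3.4]{BST12}}]\label{conj}
For every infinite graph $\Gamma$ we have $\sep_{\Gamma\times\Z}\simeq\pr_\Gamma$.
\end{conjecture}

They also give the conjecture in the form $\sep_{\Gamma\times\Z}(m^2/\sep_\Gamma(m))\simeq m$. When $\sep_\Gamma(n)\simeq n^\alpha$, both forms predict that $\sep_{\Gamma\times\Z}(n)\simeq n^{1/(2-\alpha)}$. Our main result is that the prediction fails for every exponent $\alpha$ strictly between $0$ and $1$.

\begin{alphtheorem}\label{thm:main}
For every $\alpha\in(0,1)$ there is a connected graph $\Gamma$ of maximum degree at most $4$ such that $\sep_\Gamma(n)\simeq n^\alpha$ and
$$
\lim_{n\to\infty}\frac{\sep_{\Gamma\times\Z}(n)}{n^{1/(2-\alpha)}}=\infty.
$$
In particular, Conjecture~\ref{conj} is false.
\end{alphtheorem}

Since $\sep_{\Z^d}(n)\simeq n^{1-1/d}$, taking $\alpha=1-1/d$ shows that no other formula can replace the conjectured one.

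\begin{alphcor}\label{cor:noformula}
The separation profile of $\Gamma$ does not determine that of $\Gamma\times\Z$. For every $d\ge2$ there is a connected, bounded-degree graph $\Gamma$ with $\sep_\Gamma\simeq\sep_{\Z^d}$ and $\sep_{\Gamma\times\Z}\not\lesssim\sep_{\Z^{d+1}}$.
\end{alphcor}

On the other hand, the conjecture is never wrong by much.

\begin{alphtheorem}\label{thm:upper}
Let $\Gamma$ be an infinite, connected graph of bounded degree. Then
$$
\sep_{\Gamma\times\Z}(n)\lesssim\pr_\Gamma(n)\log^2 n.
$$
\end{alphtheorem}

Thus the \emph{exponent} of the profile does behave as predicted.

\begin{alphcor}\label{cor:exponent}
Let $\Gamma$ be an infinite, connected graph of bounded degree, and suppose that $\sep_\Gamma(n)=n^{1-1/Q+o(1)}$ for some $Q\in[1,\infty)$. Then for all $d\ge1$,
$$
\sep_{\Gamma\times\Z^d}(n)=n^{1-1/(Q+d)+o(1)}.
$$
\end{alphcor}

\subsection{Known cases of the conjecture}

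Conjecture~\ref{conj} was verified in \cite[\S3]{BST12} for bounded-degree graphs with bounded separation profile. These map regularly to a tree, and the product of a tree with $\Z$ has profile $\sqrt n$ by \cite[Lem.~7.2]{BS96}. Hume, Mackay and Tessera later computed the profile of the product of a rank one symmetric space with $\Z^d$ \cite{HMT22}. This includes $\mathbb H^2\times\Z$, a case singled out in \cite{BST12}, and their answers agree with the conjecture. Both arguments use the geometry of the first factor, and not just its profile.

The difficulty in general is that a subgraph of $\Gamma\times\Z$ may have columns of very different sizes. To cut it by removing columns, one must find a separator in $\Gamma$ when the vertices have different costs. If $\sep_\Gamma(n)\lesssim n^\alpha$, then ignoring the costs gives the exponent $(1+\alpha)/2$ for the product, rather than $1/(2-\alpha)$. Separators with costs have been studied by Dvo\v r\'ak \cite{Dvo22}, who showed that graphs with strongly sublinear separators have cheap separators once a few vertices are exempted from paying. We are not aware of an earlier bound with the correct exponent for general $\Gamma$.

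\subsection{Outline of the proof of Theorem~\ref{thm:main}}

A subgraph of $\Gamma$ either contains a vertex or does not. A subgraph of $\Gamma\times\Z$ can use a vertex `fractionally', by containing it at only a few heights. We build graphs which are much better connected when fractional use is allowed.

The starting point is a finite graph $P$ with edge lengths and a set $T$ of leaves, called terminals. The terminals are hard to separate in $P$. Nevertheless, there is a random partition of $T$ into small parts which rarely separates nearby terminals. These properties are compatible because the partition does not extend well to the rest of $P$. The graph is essentially the discrete cube modulo cyclic shifts. Khot and Naor \cite{KN06} showed that the Kahn--Kalai--Linial theorem makes this quotient hard to cut. The map to a Euclidean space from which we obtain the partition follows the integrality gap construction of Devanur, Khot, Saket and Vishnoi \cite{DKSV06}.

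We then replace $P$ by a finite cover of very large girth. We join many copies of this cover in the pattern of an expander, so that all lifts of a terminal communicate with the neighbouring copy through a single vertex. A subgraph of moderate size meets most copies in a forest. A random partition of the leaves of a forest \emph{does} extend well, and so such a subgraph has a small separator.

In the product with $\Z$ we can afford to use every sheet of the cover, each at a small fraction of the heights. Averaging over the sheets recovers the connectivity of $P$, and gives a subgraph with no small separator.

\subsection{Questions}

Our examples are far from homogeneous, so the following case of the conjecture remains open.

\begin{question}
Is $\sep_{\Gamma\times\Z}\simeq\pr_\Gamma$ when $\Gamma$ is a Cayley graph of an infinite, finitely generated group?
\end{question}

The divergence in Theorem~\ref{thm:main} is extremely slow, and we have not tried to optimise it. There is a lot of room between it and Theorem~\ref{thm:upper}.

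\begin{question}
How fast can $\sep_{\Gamma\times\Z}(n)/\pr_\Gamma(n)$ grow for a bounded-degree graph $\Gamma$?
\end{question}

\section{Preliminaries}

\subsection{Conventions}

We write $|S|$ for the number of vertices of a graph $S$. Given $U\subset V(S)$, we write $\partial U$ for the set of edges of $S$ with exactly one end in $U$. Products of graphs are Cartesian. We write $f\lesssim g$ if $f\le Cg$ for some constant $C$ and all large arguments, and $f\simeq g$ if $f\lesssim g\lesssim f$.

In \cite{BST12} the profile is a maximum over subgraphs with exactly $n$ vertices; we use the monotone version, which is now standard. This does not affect the disproof. Indeed, Theorem~\ref{thm:main} gives finite subgraphs $A\subset\Gamma\times\Z$ for which $\cut(A)/\pr_\Gamma(|A|)$ is arbitrarily large.

\subsection{Treewidth}

It is convenient to estimate the treewidth $\tw(S)$ of a finite graph $S$ in place of $\cut(S)$. We need only the following standard facts; see \cite{RS86}.
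\begin{enumerate}
\item[(T1)] A forest has treewidth at most $1$, and $\tw(S)\le\tw(S-Z)+|Z|$ for all $Z\subset V(S)$.
\item[(T2)] The treewidth of $S$ is the largest treewidth of one of its blocks.
\item[(T3)] For all $X\subset V(S)$ there is $Z\subset V(S)$ with $|Z|\le\tw(S)+1$ such that each component of $S-Z$ contains at most $|X|/2$ vertices of $X$. In particular, $\cut(S)\le\tw(S)+1$.
\end{enumerate}
If $S$ is not a forest, then repeatedly deleting vertices of degree at most $1$ leaves a subgraph of minimum degree at least $2$, called the \emph{core} of $S$. By (T2), it has the same treewidth as $S$.

The following converse to (T3) is due to Dvo\v r\'ak and Norin.

\begin{theorem}[\cite{DN19}]\label{thm:DN}
If every subgraph $S'$ of a finite graph $S$ satisfies $\cut(S')\le a$, then $\tw(S)\le15a$.
\end{theorem}

\subsection{Linked sets}

All of our lower bounds come from the following notion.

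\begin{definition}[Linked set]
Let $S$ be a finite graph and $\kappa\in(0,1]$. A set $X\subset V(S)$ is \emph{$\kappa$-linked} in $S$ if for all $U\subset V(S)$,
$$
|\partial U|\ge\kappa\min(|X\cap U|,|X\setminus U|).
$$
\end{definition}

\begin{lemma}\label{lem:coarea}
Let $X$ be $\kappa$-linked in $S$, and let $f:V(S)\to[0,1]$. Then there is $\lambda\in[0,1]$ such that
$$
\kappa\sum_{x\in X}|f(x)-\lambda|\le\sum_{uv\in E(S)}|f(u)-f(v)|.
$$
\end{lemma}

\begin{proof}
Let $\lambda$ be a median of $f$ on $X$. Apply the definition to $U=\{f>s\}$, and integrate over $s\in[0,1]$.
\end{proof}

\begin{lemma}\label{lem:linked-sep}
Let $S$ be a finite subgraph of $\Gamma$ of maximum degree at most $\Delta$. If $X$ is $\kappa$-linked in $S$ and $|X|\ge2$, then $\sep_\Gamma(|S|)\ge\kappa|X|/(64\Delta)$.
\end{lemma}

\begin{proof}
Take $Z$ as in (T3). Partition $V(S)$ into the components of $S-Z$ and the single vertices of $Z$. Each part contains at most half of $X$, so some union $U$ of parts contains between a quarter and a half of $X$. Every edge of $\partial U$ meets $Z$, whence $\Delta|Z|\ge\kappa|X|/4$. Finally, $|Z|\le\tw(S)+1\le16\sep_\Gamma(|S|)$ by Theorem~\ref{thm:DN}.
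\end{proof}

We also fix a family of expanders. For each $q\in\{6,12,24,\ldots\}$, let $H_q$ be a cubic bipartite graph on $q$ vertices whose second largest adjacency eigenvalue is at most $2\sqrt2$. These exist by \cite{MSS15}. Since $(3-2\sqrt2)/2>1/12$, the set $V(H_q)$ is $\frac1{12}$-linked in $H_q$. Using K\H onig's theorem, we partition the edges of $H_q$ into three perfect matchings, which we call its \emph{colours}.

\section{Proof of Theorem~\ref{thm:upper}}

Given a subgraph of $\Gamma\times\Z$ which is hard to cut, we route an expander through it along random paths and project these paths to $\Gamma$. Sampling paths from a flow in this way is a familiar technique; see for instance \cite{GM09}.

\subsection{Random paths}

The first lemma is well known; compare \cite[\S2]{Hum17}.

\begin{lemma}\label{lem:expanding}
Let $A$ be a graph with $|A|=N$ and $\cut(A)=m\ge1$. Then $A$ has a subgraph $A'$ with $|A'|>N/2$ such that $V(A')$ is $\frac mN$-linked in $A'$.
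\end{lemma}

\begin{proof}
Suppose not. Starting from $A$, and for as long as more than $N/2$ vertices remain, delete a set $U$ of at most half of the remaining vertices whose boundary in the remaining graph has fewer than $\frac mN|U|$ edges. These boundaries have fewer than $m$ edges in total. Removing one end of each such edge from $A$ leaves components with at most $N/2$ vertices, a contradiction.
\end{proof}

We use the following form of the Leighton--Rao theorem. It is obtained by normalising their uniform multicommodity flow to have total mass $1$.

\begin{theorem}[{\cite[Thm.~18]{LR99}}]\label{thm:LR}
For each $\Delta$ there is $C$ with the following property. Let $A$ be a graph with $N\ge2$ vertices and maximum degree at most $\Delta$, such that $V(A)$ is $\kappa$-linked. Then there is a random path in $A$, with independent and uniformly distributed ends, which has length at most $C\log N/\kappa$ and contains any given edge with probability at most $C\log N/(\kappa N)$.
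\end{theorem}

\subsection{Projecting an expander}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\Delta$ be the maximum degree of $\Gamma$. All implied constants below depend only on $\Delta$. Let $A\subset\Gamma\times\Z$ have $|A|=N\ge4$ and $\cut(A)=m\ge1$. As $\pr_\Gamma$ is non-decreasing, it suffices to prove that $m\lesssim\pr_\Gamma(N)\log^2N$.

Take $A'$ as in Lemma~\ref{lem:expanding}, and let $\gamma$ be the random path in $A'$ given by Theorem~\ref{thm:LR}. There is an integer $R\simeq N\log N/m$ such that $\gamma$ has at most $R$ vertices and contains any given vertex with probability at most $R/N$. In particular, $A'$ is connected and has diameter less than $R$. So each column $\{v\}\times\Z$ contains at most $R$ vertices of $A'$.

Set $p=(4\Delta+5)R^2/N$. If $p>1/6$, then $R\gtrsim\sqrt N$ and so $m\lesssim\sqrt N\log N$. We are then done, since a path in $\Gamma$ shows that $\pr_\Gamma(N)\ge\lfloor\sqrt N\rfloor$. Assume from now on that $p\le1/6$, and choose $q\in\{6,12,24,\ldots\}$ with $1/(2p)<q\le1/p$.

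Let $Y\subset\Gamma$ be the projection of $A'$. It is connected, and $|Y|\ge N/(2R)\ge R$. Partition $Y$ into connected \emph{pieces}, each with between $R$ and $(\Delta+1)R$ vertices. To do so, repeatedly cut off a minimal rooted subtree with at least $R$ vertices from a rooted spanning tree, and add what is left at the end to an adjacent piece.

Choose independent uniform vertices $x_i$ of $A'$, one for each $i\in V(H_q)$. Given these, choose independently for each edge $ij$ of $H_q$ a path with the law of $\gamma$ conditioned to join $x_i$ to $x_j$. Let $Y_{ij}\subset Y$ be the union of the projection of this path and the pieces containing its two ends. Then $Y_{ij}$ is connected, and
$$
R\le|Y_{ij}|\le(2\Delta+3)R.
$$

\begin{claim}
For some outcome, every vertex lies in at most $\chi=3\lceil\log_2(4N)\rceil$ of the graphs $Y_{ij}$.
\end{claim}

\begin{proof}
A given vertex $v$ of $Y$ lies in $Y_{ij}$ with probability at most
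$$
R\cdot\frac RN+2\cdot\frac{(\Delta+1)R\cdot R}{|A'|}\le p.
$$
The $q/2$ graphs $Y_{ij}$ of one colour are independent. So $v$ lies in at least $r$ of them with probability at most $\binom{q/2}{r}p^r\le2^{-r}$. Take $r=\chi/3$, and sum over the three colours and the at most $N$ choices of $v$.
\end{proof}

Fix such an outcome, and let $S$ be the union of the $Y_{ij}$. Then
\begin{equation}\label{eq:size}
N\ge|S|\ge\frac{qR}{\chi}\gtrsim\frac{N}{R\log N}.
\end{equation}

\begin{claim}
We have $\cut(S)\gtrsim|S|/(R\log N)$.
\end{claim}

\begin{proof}
Suppose that each component of $S-Z$ has at most $|S|/2$ vertices. Let $E_Z$ be the set of edges $ij$ such that $Y_{ij}$ meets $Z$, so that $|E_Z|\le\chi|Z|$. Since $V(H_q)$ is $\frac1{12}$-linked, the components of $H_q-E_Z$ with at most $q/2$ vertices have at most $24|E_Z|$ vertices in total. There is at most one other component, and the graphs $Y_{ij}$ indexed by its edges all lie in one component of $S-Z$. The remaining edges of $H_q$ number at most $73|E_Z|$, and their graphs $Y_{ij}$ must cover at least half of $S$. Hence $|S|/2\le73\chi|Z|(2\Delta+3)R$.
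\end{proof}

Together with \eqref{eq:size}, this gives
$$
\pr_\Gamma(N)\ge\min\Big(|S|,\frac{N\cut(S)}{|S|}\Big)\gtrsim\frac{N}{R\log N}\simeq\frac{m}{\log^2N}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exponent}]
By induction we may take $d=1$. Put $\alpha=1-1/Q$, so that $1/(2-\alpha)=1-1/(Q+1)$. By Theorem~\ref{thm:upper} and the lower bound of \cite{BST12}, it suffices to show that $\pr_\Gamma(n)=n^{1/(2-\alpha)+o(1)}$.

The upper bound holds because $\cut(S)\le|S|^{\alpha+o(1)}$. For the lower bound, let $k=\lfloor n^{1/(2-\alpha)}\rfloor$. If $\alpha=0$, take $S$ to be a path with $k$ vertices. If $\alpha>0$, take $S$ to attain $\sep_\Gamma(k)$. Then $\cut(S)=k^{\alpha+o(1)}$, which forces $|S|=k^{1-o(1)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We first construct the finite graph $P$ from the outline. We then assemble copies of a cover of $P$ into a larger graph, and estimate separation in this graph and in its product with $\Z$.

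\subsection{A linked set which is easy to partition}

Given positive edge lengths $\ell$ on a graph, we write $\dist_\ell$ for the resulting metric, and $\ell(F)$ for the total length of a subgraph $F$.

\begin{proposition}\label{prop:patch}
There is $\kappa\in(0,1]$ such that for every $\eps\in(0,1)$ there exist a finite connected graph $P$ of maximum degree at most $4$, positive edge lengths $\ell$, and a set $T$ of pairwise non-adjacent leaves of $P$, with the following properties.
\begin{enumerate}
\item\label{P:length} The number $|T|$ is a positive multiple of $3$, each edge meeting $T$ has length $1$, and $\ell(P)\le3|T|$.
\item\label{P:linked} The set $T$ is $\kappa$-linked in $P$.
\item\label{P:partition} There is a random partition of $T$ whose largest part has expected size at most $\eps|T|$, and which separates any $a,a'\in T$ with probability at most $\eps\dist_\ell(a,a')$.
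\end{enumerate}
\end{proposition}

We call the elements of $T$ \emph{terminals}. Property (\ref{P:linked}) will come from the theorem of Kahn, Kalai and Linial.

\begin{theorem}[\cite{KKL88}]\label{thm:KKL}
There is $c_0>0$ such that if $U$ is a subset of density $p$ in the cube graph $\{\pm1\}^D$, then some coordinate direction contains at least $c_0\,p(1-p)\,2^D\log D/D$ edges of $\partial U$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:patch}]
Let $D$ be a large prime, to be chosen in terms of $\eps$, and let $K=3\lceil\log D\rceil$. We may assume that $D\ge5$ and $K\le D$. Let $\sigma$ range over the $D$ cyclic shifts of the coordinates. For $x\in\{\pm1\}^D$, set
$$
\Phi(x)=D^{-5/2}\sum_\sigma(\sigma x)^{\otimes4},
\qquad\text{so that}\qquad
\langle\Phi(x),\Phi(y)\rangle=\sum_\sigma\Big(\frac{\langle x,\sigma y\rangle}{D}\Big)^4.
$$
The trivial shift shows that $\|\Phi(x)\|^2\ge1$.

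Let $x$ be uniformly random and $\sigma$ non-trivial. As $D$ is prime, the pairs $\{i,\sigma i\}$ form a single cycle of length $D\ge5$. So any four of the products $x_ix_{\sigma i}$ are independent uniform signs, and $\mathbb E\langle x,\sigma x\rangle^4\le3D^2$. Hence $\mathbb E\|\Phi(x)\|^2\le1+3/D$. By Markov's inequality, the set
$$
\Omega=\{x:\|\Phi(x)\|^2\le1+6/D\}
$$
has at least $2^{D-1}$ elements.

We first define a multigraph $P_0$, and reduce its degrees at the end. Take one vertex for each orbit $[x]$ of the shifts. For each edge $xy$ of the cube, add an edge from $[x]$ to $[y]$ of length $K/D$. For each $x\in\Omega$, add $K$ terminals, each joined to $[x]$ by an edge of length $1$; we say that these terminals \emph{belong to} $x$. Then $|T|=K|\Omega|$ and $\ell(P_0)=K2^{D-1}+|T|\le2|T|$.

\begin{claim}
The set $T$ is $\kappa$-linked in $P_0$, where $\kappa=\min(1,c_0/12)$.
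\end{claim}

\begin{proof}
Let $U\subset V(P_0)$. If a terminal and its neighbour are on opposite sides of $U$, then moving the terminal lowers $|\partial U|$ by $1$, and changes $\min(|T\cap U|,|T\setminus U|)$ by at most $1$. So we may assume that there is no such terminal.

Let $U'$ be the union of the orbits in $U$, and $U''$ its complement in the cube. As $U'$ is shift-invariant, every direction contains the same number of edges of $\partial U'$. Since $K\le6\log D$, Theorem~\ref{thm:KKL} gives
$$
|\partial U|=|\partial U'|\ge\frac{c_0}{2}\log D\cdot\min(|U'|,|U''|)\ge\frac{c_0}{12}\min(K|U'|,K|U''|).
$$
Finally, $|T\cap U|\le K|U'|$ and $|T\setminus U|\le K|U''|$.
\end{proof}

\begin{claim}
If $D$ is large enough, then (\ref{P:partition}) holds in $P_0$.
\end{claim}

\begin{proof}
Fix $r$ with $(2/3)^r\le\eps^2/2$. Give a terminal belonging to $x$ the vector $\Phi(x)$, and partition $T$ by $r$ independent, uniformly random hyperplanes through the origin. One such hyperplane separates two vectors at angle $\theta$ with probability $\theta/\pi$.

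Let $a\ne a'$ belong to $x$ and $y$, and let $\theta$ be the angle between their vectors. Let $k$ be the least Hamming distance from $x$ to a shift of $y$, and write $s=\dist_\ell(a,a')$. Then $s\ge2+kK/D$. All terms in the formula for $\langle\Phi(x),\Phi(y)\rangle$ are non-negative, so
$$
\cos\theta\ge\frac{(1-2k/D)^4}{1+6/D}\ge1-\frac{8k}D-\frac6D\ge1-\frac{8s}K.
$$
Therefore
$$
\frac\theta\pi\le\sin\frac\theta2=\sqrt{\frac{1-\cos\theta}2}\le2\sqrt{\frac sK}\le\frac{2s}{\sqrt K}.
$$
So $a$ and $a'$ are separated with probability at most $2rs/\sqrt K$. This is at most $\eps s$ when $D$ is large.

For independent uniform $x,y$ in the cube, we have $\mathbb E\langle\Phi(x),\Phi(y)\rangle\le3/D$. Conditioning on $x,y\in\Omega$ increases this bound to at most $12/D$. Hence the vectors of two independent uniform terminals satisfy $\cos\theta>1/2$ with probability at most $24/D$. Otherwise $\theta\ge\pi/3$. So the two terminals lie in the same part with probability at most $24/D+(2/3)^r$, which is at most $\eps^2$ when $D$ is large. This probability is the expectation of $\sum_B(|B|/|T|)^2$, where $B$ ranges over the parts. By Jensen's inequality, the largest part has expected size at most $\eps|T|$.
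\end{proof}

To obtain $P$, replace each non-terminal vertex of $P_0$, of degree $\Delta$ say, by a $\Delta\times\Delta$ grid. Attach its $\Delta$ edges to distinct vertices of the first column, which we call \emph{ports}. Give the new edges positive lengths of total at most $|T|$. Then $P$ has maximum degree at most $4$ and satisfies (\ref{P:length}). Distances between terminals have not decreased, so (\ref{P:partition}) still holds.

It remains to check (\ref{P:linked}). Given $U\subset V(P)$, define $U_0\subset V(P_0)$ by keeping the same terminals, and putting each other vertex on the side which holds the majority of its ports, with ties broken arbitrarily. Suppose that a grid has $j$ ports on the other side. Pair them with $j$ majority ports, and join the $i$th pair using their two rows and the $i$th column. These $j$ paths are edge-disjoint, so the grid contains at least $j$ edges of $\partial U$. Each edge of $\partial U_0$ either lies in $\partial U$ or ends at a minority port. Thus $|\partial U|\ge|\partial U_0|$, and (\ref{P:linked}) follows.
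\end{proof}

\subsection{Constructing the graphs}\label{sec:construction}

Fix $\eps\in(0,1)$, and take $P$, $\ell$, $T$ from Proposition~\ref{prop:patch}. Split $T$ into three sets of equal size, one for each colour. Let $\ell_{\min}$ be the least length of an edge of $P$.

Since $\pi_1(P)$ is residually finite, there is a connected cover $\widetilde P\to P$, of some finite degree $W$, in which every cycle has length at least $|T|/\eps$. Here edge lengths are lifted from $P$. Put $C_0=|\widetilde P|+1$. All of these data depend only on $\eps$.

Now let $q\in\{6,12,24,\ldots\}$, and let $L$ be a multiple of $W$ with $L\ge\max(2W+1,|P|)$. We build a finite graph $G=G(\eps,q,L)$ from two kinds of parts.
\begin{enumerate}
\item For each vertex $i$ of $H_q$, take a \emph{patch} $P_i$. This is a copy of $\widetilde P$ in which each edge $e$ has been replaced by a path with $\lceil L\ell(e)\rceil$ edges, called a \emph{strand}.
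\item For each edge $ij$ of $H_q$ and each terminal $a$ of the same colour, take a \emph{junction} $J$ of \emph{type} $a$. This is a path with vertices $1,\ldots,L$. Identify the $W$ lifts of $a$ in $P_i$ with the vertices $1,\ldots,W$ of $J$, and those in $P_j$ with the vertices $W+2,\ldots,2W+1$. Call the vertex $W+1$ the \emph{centre} of $J$.
\end{enumerate}
The graph $G$ is connected and has maximum degree at most $4$. Each patch meets exactly one junction of each type. There are $q/2$ junctions of each type, and
$$
M=q|T|/2
$$
junctions in all.

Deleting the centres from $G$ separates the patches from one another. Deleting also the $|\widetilde P|$ original vertices of a patch reduces its component to a union of paths. By (T1), we obtain the following.
\begin{equation}\tag{$*$}\label{eq:centres}
\text{A subgraph of $G$ containing at most $r$ centres has treewidth at most $C_0+r$.}
\end{equation}

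\subsection{Separating subgraphs of $G$}

We need to extend a partition from the leaves of a tree to all of its vertices. The next lemma is an elementary relative of Matou\v sek's extension theorem for trees \cite{Mat90}.

\begin{lemma}\label{lem:tree}
Let $F$ be a finite tree with positive edge lengths and at least one vertex which is not a leaf. Then there is a map $\pi$ from $V(F)$ to the set of leaves, fixing each leaf, such that
$$
\sum_{uv\in E(F)}\dist_\ell(\pi(u),\pi(v))\le2\ell(F).
$$
\end{lemma}

\begin{proof}
Root $F$ at a vertex which is not a leaf, and define $\pi$ from the leaves upwards. At a non-leaf $u$, select a child $v$ minimising $\ell(uv)+\dist_\ell(v,\pi(v))$, and put $\pi(u)=\pi(v)$. Selected edges contribute nothing to the sum.

If $v$ is an unselected child of $u$, let $\gamma_v$ be the path from $u$ through $v$ to $\pi(v)$. Then $\dist_\ell(u,\pi(u))\le\ell(\gamma_v)$, so $uv$ contributes at most $2\ell(\gamma_v)$. Each $\gamma_v$ consists of one unselected edge followed by selected edges. Hence these paths are edge-disjoint.
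\end{proof}

\begin{proposition}\label{prop:small}
Let $S\subset G$ be a subgraph which is not a forest. Then $|S|\ge L\ell_{\min}$, and there is $\Lambda\in(0,2|S|/L]$ such that
$$
\tw(S)\le C_0+\min\{M,\ \Lambda,\ 3\eps\Lambda+\eps M\}.
$$
\end{proposition}

\begin{proof}
We may replace $S$ by its core. Then each strand is either contained in $S$ or shares no edge with it. The junctions are disjoint paths, so $S$ contains at least one strand, and $|S|\ge L\ell_{\min}$.

For each $i$, let $F_i\subset\widetilde P$ be formed by the edges whose strands in $P_i$ lie in $S$. Put $\Lambda=\sum_i\ell(F_i)$. Then $L\Lambda\le|E(S)|\le2|S|$.

Since $S$ has minimum degree at least $2$, every junction which meets $S$ contains the end of a strand in $S$. This strand comes from an edge of length $1$, and it meets no other junction. So $S$ contains at most $\min\{M,\Lambda\}$ centres, and \eqref{eq:centres} gives the first two bounds.

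For the third, call the patch $P_i$ \emph{full} if $F_i$ contains a cycle. In that case $\ell(F_i)\ge|T|/\eps$, so there are at most $\eps\Lambda/|T|$ full patches. Let $Z_1$ be the set of centres of the junctions which meet a full patch. Then $|Z_1|\le\eps\Lambda$, and a component of $S-Z_1$ which meets a full patch contains no centre.

If $P_i$ is not full, then $F_i$ is a forest. Its leaves are exactly the lifts of terminals which it contains, and no two of them are adjacent. Apply Lemma~\ref{lem:tree} to each component of $F_i$, and label each vertex $v$ by the image in $T$ of $\pi(v)$. Label each vertex of a junction by the type of that junction. These rules agree where both apply.

Now take the random partition of $T$. Call a strand of $S$ in a patch which is not full \emph{split} if the labels of its ends lie in different parts. The covering map does not increase distances. So by Lemma~\ref{lem:tree} and Proposition~\ref{prop:patch}(\ref{P:partition}), the expected number of split strands is at most $2\eps\Lambda$. Let $Z_2$ contain one vertex of each split strand.

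A path between two centres in $S-Z_1-Z_2$ avoids the full patches, and is made of junction edges and of strands which are not split. The types of the two centres therefore lie in the same part. So if the largest part has size $b$, then each component of $S-Z_1-Z_2$ contains at most $qb/2$ centres. By (T1) and \eqref{eq:centres},
$$
\tw(S)\le|Z_1|+|Z_2|+C_0+qb/2.
$$
Taking expectations gives $\tw(S)\le C_0+3\eps\Lambda+\eps M$.
\end{proof}

\subsection{A subgraph of the product}

We now show that the saving of $\eps$ in Proposition~\ref{prop:small} has no counterpart in $G\times\Z$.

\begin{proposition}\label{prop:large}
There is an absolute constant $c_1>0$ such that
$$
\sep_{G\times\Z}(9ML^2)\ge c_1ML.
$$
\end{proposition}

\begin{proof}
Let $A\subset G\times\Z$ be the union of
\begin{enumerate}
\item the $L\times L$ grids $J\times[1,L]$, for all junctions $J$, and
\item the graphs $P_i\times\{t\}$, for all patches $P_i$ and all $t\in\{W,2W,\ldots,L\}$.
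\end{enumerate}
Each patch has at most $W(|P|+3L|T|)\le4WL|T|$ vertices, and is used at $L/W$ heights. Hence
$$
|A|\le ML^2+4q|T|L^2=9ML^2.
$$
Let $X$ be the set of vertices of $A$ which lie over a centre, so $|X|=ML$. We will show that $X$ is $(\kappa/38)$-linked in $A$. As $A$ has maximum degree at most $6$, the proposition then follows from Lemma~\ref{lem:linked-sep}.

Fix $U\subset V(A)$. Let $e_J$ be the number of edges of $\partial U$ in the grid over $J$, and $e_i$ the number in the copies of $P_i$. Thus $|\partial U|=\sum_Je_J+\sum_ie_i$.

For each $i$, a vertex $v$ of $P$ has exactly $L$ copies in $A$ over $P_i$, since it has $W$ lifts at each of $L/W$ heights. Let $f_i(v)$ be the proportion of these which lie in $U$. For an edge $uv$ of $P$, the $L$ corresponding strands match the copies of $u$ with the copies of $v$. At least $L|f_i(u)-f_i(v)|$ of these strands contain an edge of $\partial U$. By Lemma~\ref{lem:coarea} and Proposition~\ref{prop:patch}(\ref{P:linked}), there is $\lambda_i\in[0,1]$ such that
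\begin{equation}\label{eq:patch}
\kappa L\sum_{a\in T}|f_i(a)-\lambda_i|\le e_i.
\end{equation}

\begin{claim}\label{claim:grid}
For each junction $J$, of type $a$ say, there is $g_J\in\{0,1\}$ with the following properties.
\begin{enumerate}
\item The indicator $1_U$ differs from $g_J$ at no more than $e_J$ of the vertices over the centre of $J$.
\item If $P_i$ meets $J$, then $L|f_i(a)-g_J|\le e_J$.
\end{enumerate}
\end{claim}

\begin{proof}
If $e_J\ge L$ then either value will do. Otherwise some column $\{s\}\times[1,L]$ of the grid contains no edge of $\partial U$. Let $g_J$ be the value of $1_U$ on this column. Then $1_U=g_J$ on every row $J\times\{t\}$ which contains no edge of $\partial U$. This gives (1).

The copies of $a$ over $P_i$ are the vertices $(s_0+s,t)$ with $1\le s\le W$ and $t\in\{W,2W,\ldots,L\}$, where $s_0$ is $0$ or $W+1$. To such a vertex, associate the vertical segment from it down to height $t-s+1$, together with the row at that height. Distinct copies receive edge-disjoint subgraphs. If $1_U\ne g_J$ at a copy, then its subgraph contains an edge of $\partial U$. This gives (2).
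\end{proof}

Write $J\sim i$ if $J$ meets $P_i$, and put
$$
\Sigma=L\sum_i\sum_{J\sim i}|g_J-\lambda_i|.
$$
Each junction meets two patches. So \eqref{eq:patch} and Claim~\ref{claim:grid}(2) give
$$
\Sigma\le\frac1\kappa\sum_ie_i+2\sum_Je_J\le\frac2\kappa|\partial U|.
$$
Each edge $ij$ of $H_q$ carries $|T|/3$ junctions. By the triangle inequality, followed by Lemma~\ref{lem:coarea} in $H_q$, there is $\lambda\in[0,1]$ with
$$
\Sigma\ge\frac{L|T|}3\sum_{ij\in E(H_q)}|\lambda_i-\lambda_j|\ge\frac{L|T|}{36}\sum_i|\lambda_i-\lambda|.
$$
It follows that
$$
2L\sum_J|g_J-\lambda|\le\Sigma+L|T|\sum_i|\lambda_i-\lambda|\le37\Sigma.
$$
Finally, Claim~\ref{claim:grid}(1) gives
\begin{align*}
\min(|X\cap U|,|X\setminus U|)&\le\sum_{x\in X}|1_U(x)-\lambda|\\
&\le\sum_Je_J+L\sum_J|g_J-\lambda|\le\frac{38}\kappa|\partial U|.\qedhere
\end{align*}
\end{proof}

\subsection{Choosing the parameters}

It remains to choose $L$ so that Proposition~\ref{prop:small} becomes a power law, and to collect the resulting graphs.

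\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\alpha\in(0,1)$. For $\eps\in(0,1)$, put $\Theta=4\eps^{\min(\alpha,1-\alpha)/2}$. For all $u>0$ we have
\begin{equation}\label{eq:power}
\min\{1,\ u,\ 3\eps u+\eps\}\le\Theta u^\alpha.
\end{equation}
Indeed, if $u\ge\eps^{-1/2}$ then $1\le\eps^{\alpha/2}u^\alpha$, and if $u\le\eps^{1/2}$ then $u\le\eps^{(1-\alpha)/2}u^\alpha$. In between, $3\eps u+\eps\le4\eps^{1/2}\le4\eps^{(1-\alpha)/2}u^\alpha$.

Given $\eps$ and $q$, let $L$ be the least multiple of $W$ with $L^\alpha\ge\Theta M^{1-\alpha}$. For fixed $\eps$, both $M$ and $L$ tend to infinity with $q$. So for all sufficiently large $q$ we have
$$
L\ge\max(2W+1,|P|),\qquad(L\ell_{\min})^\alpha\ge C_0,\qquad L^\alpha\le2\Theta M^{1-\alpha}.
$$
Let $\mathcal G$ be the family of all the graphs $G(\eps,q,L)$ for which $\eps\in\{1/2,1/4,\ldots\}$ and these inequalities hold.

To make the profile at least $n^\alpha$, we add a second family. Let $H'_q$ be obtained from $H_q$ by replacing each edge with a path of $L_q=\lceil q^{(1-\alpha)/\alpha}\rceil$ edges.

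\begin{claim}\label{claim:blocks}
If $S$ is a subgraph of a member of $\mathcal G$ or of some $H'_q$, then $\tw(S)\le3|S|^\alpha$.
\end{claim}

\begin{proof}
We may assume that $S$ is not a forest. In the first case, apply Proposition~\ref{prop:small} and then \eqref{eq:power} with $u=\Lambda/M$. Since $|S|\ge L\ell_{\min}$, we get
$$
\tw(S)\le C_0+\Theta M^{1-\alpha}\Lambda^\alpha\le|S|^\alpha+(L\Lambda)^\alpha\le3|S|^\alpha.
$$

In the second case, suppose that the core of $S$ contains $r$ vertices of $H_q$. Then it contains at least $r$ of the subdivided edges, so $rL_q\le2|S|$. As also $r\le q$, we have $r\le q^{1-\alpha}(2|S|/L_q)^\alpha\le2|S|^\alpha$. By (T1), $\tw(S)\le r+1\le3|S|^\alpha$.
\end{proof}

List the members of $\mathcal G$ and the graphs $H'_q$ in one sequence. Let $\Gamma$ be their disjoint union with a ray, where the $k$th vertex of the ray is joined by an edge to a vertex of degree at most $3$ in the $k$th graph. Then $\Gamma$ is connected and has maximum degree at most $4$.

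All the added edges are bridges. So Claim~\ref{claim:blocks}, (T2) and (T3) give $\sep_\Gamma(n)\le3n^\alpha+1$. The graph $H'_q$ has at most $3q^{1/\alpha}$ vertices, and $V(H_q)$ is $\frac1{12}$-linked in it. So $\sep_\Gamma(n)\gtrsim n^\alpha$ by Lemma~\ref{lem:linked-sep}. Thus $\sep_\Gamma(n)\simeq n^\alpha$, and in particular $\pr_\Gamma(n)\lesssim n^{1/(2-\alpha)}$.

Now fix $\eps\in\{1/2,1/4,\ldots\}$. For large $q$, put $N_q=9ML^2$. We have
$$
(ML)^{2-\alpha}=ML^2\cdot\frac{M^{1-\alpha}}{L^\alpha}\ge\frac{N_q}{18\Theta}.
$$
So Proposition~\ref{prop:large} gives
$$
\sep_{\Gamma\times\Z}(N_q)\ge c_1\Big(\frac{N_q}{18\Theta}\Big)^{1/(2-\alpha)}.
$$
Doubling $q$ doubles $M$, and multiplies $L$ by at most $4^{1/\alpha}$. Hence $N_{2q}/N_q$ is bounded in terms of $\alpha$ alone. As the profile is non-decreasing, there is $c>0$, depending only on $\alpha$, such that
$$
\liminf_{n\to\infty}\frac{\sep_{\Gamma\times\Z}(n)}{n^{1/(2-\alpha)}}\ge c\,\Theta^{-1/(2-\alpha)}.
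$$
Since $\Theta\to0$ as $\eps\to0$, the limit is infinite.
\end{proof}

\end{document}
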